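# Benchmark Design Recovers Worst-case Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

An online algorithm can be judged on every input against a benchmark, or on every prior against the Bayesian optimum. Hartline, Johnsen, and Li (2020) proposed choosing the benchmark by optimization and found that the first standard then collapses to the second. Their main open question asks for a framework for choosing benchmarks that retains worst-case robustness. This paper gives one for online algorithms. It adds a single axiom: inputs that are equally likely under every prior receive the same benchmark value.

We prove that the resulting program selects the classical benchmarks. For every online learning problem, with arbitrary actions, requests, and feedback, best-in-hindsight is optimal up to a universal constant. Equivalently, an adversary who can only reorder an i.i.d. sample forces a constant fraction of the regret forced by an unrestricted adversary. For finite problems with full-information or bandit feedback, the fraction tends to one. For online resource allocation with finitely many request types, the offline optimum is asymptotically optimal and the value of the program is the competitive ratio.

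## 1 Introduction

Worst-case analysis of an online algorithm begins with a choice of benchmark. In online learning the custom is to use the best fixed action in hindsight. In competitive analysis it is the offline optimum. Prior-independent analysis needs no such choice. It fixes a family of priors and compares the algorithm, on each prior, to the best algorithm for that prior. This paper shows how to derive the customary benchmarks from the family of priors. (Earlier work is discussed in Section 6.)

Hartline and Roughgarden (2008) call a benchmark *normalized* if, on every prior, its expectation is at least the Bayesian optimal performance. Hartline, Johnsen, and Li (2020) proposed selecting the normalized benchmark that an algorithm can approach most closely on all inputs. They showed that the answer is the performance of the prior-independent optimal algorithm, shifted or scaled upward. A guarantee against this benchmark says nothing beyond the prior-independent guarantee.

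Their example is expert learning. The algorithm selected by their program is follow-the-leader, which has linear regret when the experts take turns being rewarded. The selected benchmark hides this failure, since it is low on the alternating input too. They asked for a framework for evaluating benchmarks that does not have this defect.

The example points to a cause. The alternating input and a random shuffle of it have the same probability under every i.i.d. prior, yet the selected benchmark can be far lower on the first. Nothing in the priors supports this distinction. It is inherited from the algorithm that the benchmark is supposed to judge. We therefore require benchmarks to be *symmetric*: inputs that are equally likely under every prior must receive the same value.

This axiom mentions neither hindsight nor offline optimization. Normalization constrains only averages, so a symmetric normalized benchmark may still be low on any particular input. Nonetheless, the optimal symmetric benchmarks are essentially the classical ones.

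The first main result covers every online learning problem (Section 3). For i.i.d. priors, no symmetric normalized benchmark admits regret smaller than $1/400$ of the minimax regret against best-in-hindsight. There is no assumption on the actions, the requests, the feedback, or the horizon, and there is no additive error. The proof is a black-box reduction. Take any algorithm with regret $g$ against any such benchmark, and show it only a random $1/e$ fraction of the rounds. The resulting algorithm has regret at most $400g$ against best-in-hindsight on every input.

The second main result removes both the constant and the reduction when there are finitely many actions and requests (Section 4). The original algorithm then has worst-case regret at most $g+O(1)$ at all times before the last $O(\sqrt{n\log n})$ of its $n$ rounds. With full-information or bandit feedback, best-in-hindsight is thus optimal up to a factor $1+o(1)$. This includes the expert learning example above.

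The third main result allows arbitrary state and constraints, with finitely many request types (Section 5). It implies that, for online resource allocation, approximating any symmetric normalized benchmark forces the same asymptotic approximation of the offline optimum.

The table shows the effect of the axiom on the program.

| Problem | Without symmetry | With symmetry |
|---|---|---|
| Expert learning | selects follow-the-leader | asymptotically the minimax regret |
| Learning thresholds on $[0,1]$ | regret $O(\sqrt n)$ | regret $\Theta(n)$ |
| Matching to many large-capacity servers | ratio tends to $1$ | ratio tends to $e/(e-1)$ |

These results apply to online algorithms, including online mechanisms such as sequential posted pricing. They do not address sealed-bid mechanisms for symmetric agents, where the mechanism can be symmetrized and the axiom has no effect. We have not tried to optimize the constant $400$.

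## 2 Symmetric Benchmark Optimization

An input is a sequence $v=(v_1,\dots,v_n)$ of *requests* from a set $Z$, fixed in advance. A randomized online algorithm $M$ earns a reward in $[0,1]$ in each round, and $M(v)$ is its expected total reward. Its expected reward in the first $t$ rounds depends only on the prefix $u=(v_1,\dots,v_t)$ and is written $M(u)$. A benchmark is a function $B:Z^n\to\mathbb R$.

Fix a family $\mathcal F$ of finitely supported priors on inputs. Write $M(F)$ and $B(F)$ for expectations under $F\in\mathcal F$, and let $\mathrm{OPT}(F)=\sup_M M(F)$. We measure performance by regret, and turn to ratios in Section 5.

**Definition 1.** The *prior-independent regret* and the *resolution* of a benchmark $B$ are, respectively,
$$\beta=\inf_M\sup_{F\in\mathcal F}\,[\mathrm{OPT}(F)-M(F)],\qquad \rho^B=\inf_M\sup_v\,[B(v)-M(v)].$$
The benchmark is *normalized* if $B(F)\ge \mathrm{OPT}(F)$ for all $F\in\mathcal F$.

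In these terms, Hartline, Johnsen, and Li (2020) show that the best resolution of a normalized benchmark is $\beta$.

**Definition 2.** Inputs are *equivalent*, written $v\sim v'$, if they have equal probability under every $F\in\mathcal F$. A benchmark is *symmetric* if $B(v)=B(v')$ whenever $v\sim v'$.

Unless stated otherwise, $\mathcal F$ consists of all finitely supported i.i.d. priors, and we identify such a prior with its distribution on $Z$. For this family, two inputs are equivalent exactly when one is a rearrangement of the other.

**Definition 3.** The *symmetric benchmark design* problem is the program
$$\gamma=\inf\{\rho^B : B\text{ is normalized and symmetric}\}.\tag{$\gamma$}$$

The benchmark can be eliminated from this program. Define
$$M^-(v)=\inf_{v'\sim v}M(v'),\qquad \gamma(M)=\sup_{F\in\mathcal F}\,[\mathrm{OPT}(F)-M^-(F)].$$
Thus $\gamma(M)$ is the regret of $M$ when a sample from an unknown prior is presented in the worst order. In particular, it is at least the prior-independent regret of $M$.

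**Proposition 1.** *The least $g$ for which $M\ge B-g$ pointwise, for some symmetric normalized $B$, is $\gamma(M)$. Hence $\gamma=\inf_M\gamma(M)$.*

*Proof.* If $M\ge B-g$ and $B$ is symmetric, then $M^-\ge B-g$. Taking expectations and using normalization gives $g\ge\gamma(M)$. Conversely, the benchmark $M^-+\gamma(M)$ is symmetric, normalized, and at most $M+\gamma(M)$. ∎

## 3 Best-in-hindsight Is Optimal up to a Constant

This section determines the value of program $(\gamma)$, up to a universal constant, for all online learning problems.

### 3.1 Online Learning Preliminaries

A *learning problem* consists of a set $A$ of actions, a reward function $r:A\times Z\to[0,1]$, and a feedback function on $A\times Z$. In round $t$ the algorithm chooses $a_t$, earns $r(a_t,v_t)$, and observes the feedback for $(a_t,v_t)$. With *full information* the feedback is $v_t$. With *bandit feedback* it is the reward. An action may be an expert, a classifier, a price, or a menu of lotteries.

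For a finitely supported nonnegative measure $\mu$ on $Z$, let
$$\Phi(\mu)=\sup_{a\in A}\sum_z\mu(z)\,r(a,z).$$
Then $\mathrm{OPT}(F)=n\Phi(F)$. Writing $\delta_z$ for the unit mass at $z$, the best-in-hindsight benchmark is $\mathrm{BIH}(v)=\Phi(\sum_t\delta_{v_t})$. Its resolution $V=\rho^{\mathrm{BIH}}$ is the usual minimax regret. This benchmark is symmetric, and it is normalized by Jensen's inequality. Therefore $\gamma\le V$.

**Definition 4.** The *subsampled algorithm* $M'$ simulates $M$ and always plays the action that the simulation is waiting to play. Each round is *kept* independently with probability $1/e$. After a kept round, the simulation receives the feedback and advances. After any other round, it is unchanged.

**Theorem 1.** *For every learning problem, horizon $n$, algorithm $M$, and input $v$,*
$$\mathrm{BIH}(v)-M'(v)\le 400\,\gamma(M).$$
*Consequently, $\gamma\le V\le400\,\gamma$.*

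No such bound holds with $\beta$ in place of $\gamma$. For threshold classifiers on $[0,1]$ with full information, uniform convergence gives $\beta=O(\sqrt n)$. Binary search with random labels gives $V\ge n/2$ (cf. Littlestone, 1988), so $\gamma\ge n/800$.

To prove the theorem, we draw an i.i.d. sample from the empirical distribution of $v$ and rearrange it to begin with the kept rounds of $v$. The algorithm does well on the whole sample. The difficulty is that it might do badly at the beginning and compensate later, by exploiting requests that it has already seen. Section 3.2 bounds the gain available from knowing a random subset of the requests. Section 3.3 constructs the rearrangement.

Both steps use the following notation. Fix a finitely supported distribution $F$, and restrict reward vectors $r(a,\cdot)$ and measures to its support. By compactness, some limit $r^*$ of reward vectors satisfies $\langle r^*,F\rangle=\Phi(F)$. Call $r(a,z)-r^*(z)$ the *relative reward*, and define
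$$\Psi(\mu)=\Phi(\mu)-\langle r^*,\mu\rangle .$$
This is the best relative reward available on $\mu$. It is nonnegative, convex, positively homogeneous, and hence subadditive. Moreover, $\Psi(F)=0$.

### 3.2 Bounding the Advantage of Hindsight

**Lemma 1.** *Let $T\ge2$. Suppose a randomized rule $L$ maps $T$ samples from any finitely supported distribution $P$ to an action whose expected reward on $P$ is at least $\Phi(P)-\varepsilon$. If $z_1,\dots,z_T$ are i.i.d. from $F$, then*
$$\mathbf E\,\Psi\Big(\sum_{t=1}^T\delta_{z_t}\Big)\le36\,T\varepsilon .$$

*Proof.* For $w\in\mathbb R_+^T$, let $\varphi(w)=\mathbf E\,\Psi(\sum_tw_t\delta_{z_t})$. Put $\omega=\varphi(\mathbf 1)/T$, so that the claim is $\omega\le36\varepsilon$. The function $\varphi$ is convex, homogeneous, and invariant under permutations of coordinates. Therefore
$$\varphi(w)\ge\omega\sum_tw_t.\tag{1}$$

Let $\mathcal C_k$ be the set of nonnegative integer vectors of length $T$ with sum $k\ge1$. For $N\in\mathcal C_k$ with $s$ positive entries, define
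$$X(N)=\sum_{t:N_t>0}(N_t+1)\,\delta_{z_t}+(T-s)F,\qquad \psi(N)=\mathbf E\,\Psi(X(N)).$$

*Step 1: apply the rule to a random reweighting of the sample.* Draw $W$ uniformly from the probability simplex in $\mathbb R^T$, independently of the $z_t$. Let $P=\sum_tW_t\delta_{z_t}$. For $k\ge T$, draw $k$ indices independently from $W$, and give $L$ the requests at the first $T$ of them. The expected relative reward of its action on $P$ is at least $\mathbf E\,\varphi(W)-\varepsilon$.

By the Dirichlet integral, the vector $N$ of counts of the $k$ indices is uniform on $\mathcal C_k$, and the posterior mean of $W_t$ is $(N_t+1)/(k+T)$. Requests whose indices were not drawn remain independent samples from $F$. So, given the drawn indices and their requests, the mean of $P$ is $X(N)/(k+T)$. No action chosen from this information earns more than $\Psi$ of that mean. Thus, for every $k\ge T$,
$$\mathbf E\,\varphi(W)-\varepsilon\le\frac{1}{k+T}\,\mathbf E_{N\sim\mathcal C_k}\,\psi(N).\tag{2}$$

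*Step 2: compare $\psi$ with $\varphi$.* We claim that, for each $N\in\mathcal C_k$ and $\theta\in[0,1]$,
$$\psi(N)\le\frac{k+s}{k+\theta s}\,\varphi(N+\theta\mathbf 1).\tag{3}$$
Let $h=k/s+\theta$, and set
$$\mu_1=\sum_{t:N_t>0}(N_t+\theta)\,\delta_{z_t}+\theta(T-s)F,\qquad \mu_2=\sum_{t:N_t>0}h\,\delta_{z_t}+\theta(T-s)F.$$
Jensen's inequality, applied to the $z_t$ with $N_t=0$, gives $\mathbf E\,\Psi(\mu_1)\le\varphi(N+\theta\mathbf 1)$. Averaging over permutations of the other $z_t$ gives $\mathbf E\,\Psi(\mu_2)\le\mathbf E\,\Psi(\mu_1)$. Next,
$$X(N)=\mu_1+\frac{1-\theta}{h}\,\mu_2+(1-\theta)\Big(1-\frac\theta h\Big)(T-s)F .$$
All coefficients are nonnegative and $\Psi(F)=0$. Subadditivity now gives (3), because $1+(1-\theta)/h=(k+s)/(k+\theta s)$.

*Step 3: obtain the same counts by rounding.* Let $J_t=\lfloor2TW_t\rfloor$. Let $k$ now be the sum of $J$, and let $s$ be its number of positive entries. Let $\theta$ be the average fractional part of the coordinates of $2TW$. Then $k+\theta T=2T$ and $T<k\le2T$.

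The values of $2TW$ that round to a given $J$ form a translate of
$$\Big\{y\in[0,1)^T:\sum_t y_t=2T-k\Big\}.$$
This set is symmetric in its coordinates and depends only on $k$. Hence $J$ is uniform on $\mathcal C_k$ given $k$, and $\mathbf E[2TW\mid J]=J+\theta\mathbf 1$.

Set $Y=\varphi(J+\theta\mathbf 1)/(2T)$. Jensen's inequality gives $\mathbf E\,Y\le\mathbf E\,\varphi(W)$, and (1) gives $Y\ge\omega$. Average (2) over $k$ and apply (3) to obtain
$$\mathbf E\,Y-\varepsilon\le\mathbf E[\kappa Y],\qquad\text{where }\kappa=\frac{(k+s)(k+\theta T)}{(k+\theta s)(k+T)}.$$
Expanding the products shows that
$$1-\kappa=\frac{(1-\theta)\,k\,(T-s)}{(k+\theta s)(k+T)}\ge0 .$$
Consequently, $\varepsilon\ge\mathbf E[(1-\kappa)Y]\ge\omega\,\mathbf E[1-\kappa]$.

*Step 4: bound the last expectation.* A uniform vector in $\mathcal C_k$ has $T(T-1)/(k+T-1)$ zeros in expectation. Also $k+\theta s\le2T$, and $k/(k+T)^2\ge2/(9T)$ for $T\le k\le2T$. Since $\theta$ is determined by $k$,
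$$\mathbf E[1-\kappa\mid k]\ \ge\ \frac{(1-\theta)\,k\,(T-1)}{2(k+T)^2}\ \ge\ \frac{(1-\theta)(T-1)}{9T}\ \ge\ \frac{1-\theta}{18}.$$
Each $2TW_t$ has a nonincreasing density on $[0,\infty)$, so its fractional part has mean at most $1/2$. Thus $\mathbf E[1-\kappa]\ge1/36$. ∎

For the rest of the section, fix $M$ and $v$, and let $F$ be the empirical distribution of $v$. For $S\subseteq[n]$, write $v_S=\sum_{t\in S}\delta_{v_t}$.

**Lemma 2.** *For $1\le k\le n$, a uniformly random $k$-subset $S$ of $[n]$ satisfies $\mathbf E\,\Psi(v_S)\le36\,\gamma(M)$.*

*Proof.* On any i.i.d. prior, $M$ has total regret at most $\gamma(M)$, and each round contributes a nonnegative amount. Consider the rule that runs $M$ on $k$ samples and outputs the action from a uniformly random one of these $k$ rounds. It has error at most $\gamma(M)/k$. For $k\ge2$, Lemma 1 gives
$$\mathbf E\,\Psi\Big(\sum_{t\le k}\delta_{z_t}\Big)\le36\,\gamma(M)\tag{4}$$
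for independent $z_t\sim F$.

For $k=1$, apply the regret bound to each point mass. The first action $a_1$ satisfies $\Phi(\delta_z)\le\mathbf E\,r(a_1,z)+\gamma(M)$ for every $z$. Averaging over $z\sim F$ gives (4) in this case too.

Now draw $k$ indices from $[n]$ with replacement. Extend the set of distinct indices uniformly at random to a $k$-set $S$. This set is uniform, and given $S$, each of its members was drawn once in expectation. Jensen's inequality and (4) complete the proof. ∎

### 3.3 Embedding an Arbitrary Input in an I.I.D. Sample

Call each time $j\in[n]$ *new* with probability $(n-j+1)/n$, independently, and *old* otherwise. Let $D_j$ be the number of old times after $j$. The following facts are proved in Appendix A.

**Lemma 3.** *(a) The number of new times stochastically dominates $\mathrm{Binomial}(n,1/e)$.*

*(b) $\displaystyle\sum_{j=1}^n\frac{n-j+1}{n}\,\mathbf E\Big[\frac1{1+D_j}\Big]\le3$.*

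*Proof of Theorem 1.* Let $\pi$ be a uniformly random permutation of $[n]$, independent of the labels. If $j$ is new, set $\sigma_j=\pi(j)$. If $j$ is old, set $\sigma_j=\pi(U_j)$, where $U_j$ is an independent uniform element of $[j-1]$.

Condition on $\pi(1),\dots,\pi(j-1)$ and on all labels and draws before time $j$. Each index in $\pi([j-1])$ is then chosen as $\sigma_j$ with probability $1/n$, and so is each other index. Therefore $v_{\sigma_1},\dots,v_{\sigma_n}$ are i.i.d. from $F$.

By Lemma 3(a), we can choose a set $I$ of new times with $|I|\sim\mathrm{Binomial}(n,1/e)$. We make this choice independently of $\pi$ and the $U_j$. Given its size, the set $R=\pi(I)$ is uniform. Hence $R$ contains each index independently with probability $1/e$.

Rearrange the sample into two parts:

- The *head* lists $v_t$ for $t\in R$, in increasing order of $t$.
- The *tail* lists $v_{\sigma_j}$ for $j\notin I$, in increasing order of $j$.

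The expected reward of $M$ on the head followed by the tail is at least $n\Phi(F)-\gamma(M)$. The expected sum of $r^*$ over this sequence is $n\Phi(F)$. Writing $\mathrm{Head}$ and $\mathrm{Tail}$ for the expected relative rewards on the two parts, we have
$$\mathrm{Head}+\mathrm{Tail}\ge-\gamma(M).\tag{5}$$

*The head.* Here $M$ behaves exactly as the simulation inside $M'$ does when $R$ is the set of kept rounds. The action of $M'$ in round $t$ is independent of whether that round is kept. Since $\sum_tr^*(v_t)=\mathrm{BIH}(v)$,
$$\mathrm{Head}=\frac1e\,\big[M'(v)-\mathrm{BIH}(v)\big].\tag{6}$$

*The tail.* Condition on the labels and on $I$, and fix $j\notin I$. The action played against $v_{\sigma_j}$ is determined by the coins of $M$, the values of $\pi$ on $I\cup[j-1]$, and the $U_i$ with $i<j$. Given these, $\sigma_j$ is uniform on a set $S_j$:

- If $j$ is old, then $S_j=\pi([j-1])$, which has size $j-1$.
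- If $j$ is new, then $S_j$ is the complement of $\pi(I\cup[j-1])$. Its size is at least $1+D_j$, since $I$ contains neither $j$ nor any old time.

The conditional expected relative reward in this round is at most $\Psi(v_{S_j})/|S_j|$. Given only the labels and $I$, the set $S_j$ is uniform among sets of a fixed size. Lemma 2 therefore bounds the expected relative reward by $36\gamma(M)/|S_j|$.

The label of $j$ is independent of $D_j$. Summing over $j$ and applying Lemma 3(b) gives
$$\mathrm{Tail}\le36\,\gamma(M)\left(\sum_{j=2}^n\frac{j-1}{n}\cdot\frac1{j-1}+\sum_{j=1}^n\frac{n-j+1}{n}\,\mathbf E\Big[\frac1{1+D_j}\Big]\right)\le144\,\gamma(M).\tag{7}$$

Combining (5), (6), and (7) yields $\mathrm{BIH}(v)-M'(v)\le145e\,\gamma(M)\le400\,\gamma(M)$. Proposition 1 then gives $V\le400\,\gamma$. ∎

Some modification of $M$ is necessary, as a variant of the birthday test of Bernasconi et al. (2025) shows. Fix a set of $n$ requests. An i.i.d. sample of size $n$ contains $0.7n$ distinct members of this set with probability $e^{-\Omega(n)}$, whatever the prior. An algorithm may therefore behave arbitrarily after seeing that many, with negligible effect on $\gamma(M)$. The next section shows that this cannot happen when the problem is fixed and finite.

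## 4 Asymptotic Optimality for Finite Problems

This section treats learning problems with finite $A$ and $Z$. It also treats the example of Hartline, Johnsen, and Li (2020), in which $m$ experts have binary rewards and the priors make the experts independent, each with a fixed mean. For these *independent-expert priors*, two inputs are equivalent when each expert has the same total reward in both. Subscripts on $\gamma$ and $V$ denote the horizon.

**Theorem 2.** *Fix a finite learning problem with any feedback and i.i.d. priors, or the expert problem with independent-expert priors. There is a constant $C$ with the following property. For every $n\ge2$, every algorithm $M$, and every sequence $u$ of at most $n-C\sqrt{n\ln n}$ requests,*
$$\mathrm{BIH}(u)-M(u)\le\gamma(M)+C.$$

The proof completes $u$ to a sample from a prior, using a continuation on which the best action for $u$ remains best. The algorithm then cannot recover what it lost on $u$.

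We use the following inequality of Hoeffding (1963). Take $j$ values in $[0,1]$, drawn independently or without replacement. Their average exceeds its mean by $\eta$ with probability at most $e^{-2\eta^2j}$, and the same bound holds for falling short by $\eta$.

*Proof.* We treat i.i.d. priors here. The changes for independent experts are in Appendix B.

Identify actions with equal reward vectors. Call an action *essential* if it is the unique best action for some distribution with full support. Such distributions are dense in the simplex and $A$ is finite. So every distribution has an essential best action.

For each essential action $a$, fix such a distribution $q_a$. Choose $\eta>0$ so that, for each essential $a$, all entries of $q_a$ are at least $\eta$, and $a$ is best for every distribution within $2\eta$ of $q_a$ in each coordinate.

Let $a$ be an essential best action for $u$. Put $k=n-|u|$ and
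$$F=\frac1n\Big(\sum_t\delta_{u_t}+k\,q_a\Big).$$
Draw $n$ samples from $F$, and let $H$ be their vector of counts. Let $\mathcal E$ be the event that $|H(z)-nF(z)|\le\eta k$ for all $z$. If $C\ge1/\eta$, Hoeffding's inequality shows that $\mathcal E$ fails with probability at most $2|Z|/n^2$.

On $\mathcal E$, the sample contains $u$ as a sub-multiset. Its other $k$ requests have empirical distribution within $\eta$ of $q_a$. Present $u$ first and then these $k$ requests in uniformly random order. Off $\mathcal E$, use any order.

Condition on a value of $H$ in $\mathcal E$, and consider the round at which $j\le k$ requests remain. They form a uniformly random $j$-subset of the last $k$. Given the past, the next request is uniform among them. Except with probability $2|Z|e^{-2\eta^2j}$, their empirical distribution is within $2\eta$ of $q_a$, and then no action has higher expected reward than $a$. The expected gain of $M$ over $a$ in the last $k$ rounds is therefore at most
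$$\sum_{j\ge1}2|Z|e^{-2\eta^2j}\le|Z|/\eta^2 .$$

Write $\Delta=\mathrm{BIH}(u)-M(u)$, so $\Delta\le n$. The expected total gain of $M$ over $a$ is at most $-\Delta+|Z|/\eta^2$ on $\mathcal E$. Off $\mathcal E$, it is at most $n\le-\Delta+2n$. Overall it is at least $-\gamma(M)$, because always playing $a$ earns at most $\mathrm{OPT}(F)$. Hence
$$\Delta\le\gamma(M)+|Z|/\eta^2+4|Z|/n .$$
Taking $C=|Z|/\eta^2+2|Z|$ proves the theorem. ∎

**Corollary 1.** *In the setting of Theorem 2, with full-information or bandit feedback,*
$$V_n-O\big((n\log n)^{1/4}\big)\le\gamma_n\le V_n .$$
*Unless one action is best on every request, $\gamma_n/V_n\to1$.*

*Proof.* Let $k=\lceil C\sqrt{n\ln n}\,\rceil$. Run $M$ for $n-k$ rounds, and then run a minimax algorithm for $k$ rounds. Best-in-hindsight is subadditive over the two parts, so $V_n\le\gamma_n+C+V_k$. For a fixed number of actions and either kind of feedback, $V_k=O(\sqrt k)$ (Freund and Schapire, 1997; Auer et al., 2002). This proves the lower bound. The upper bound holds because $\mathrm{BIH}$ is symmetric and normalized for both families of priors.

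Suppose no action is best on every request. The interior of the simplex is connected, so some distribution with full support has two best actions with different reward vectors. The central limit theorem, applied to their difference on an i.i.d. sample, gives $V_n=\Omega(\sqrt n)$. ∎

Follow-the-leader has linear regret on the first half of the alternating input. By Theorem 2, it has linear regret against *every* symmetric normalized benchmark.

## 5 Benchmark Design versus Competitive Analysis

We now return to the general model of Section 2, where rewards may depend on past decisions in any way and algorithms may face constraints. The set $Z$ is finite. Say that $M$ is a *$(c,g)$-approximation* of $B$, for $c\ge1$, if $M(v)\ge B(v)/c-g$ for all $v$.

**Theorem 3.** *Consider any online problem with i.i.d. priors, and suppose $n\ge2$ and $k=\lceil|Z|\sqrt{n\ln n}\,\rceil\le n$. For each input $v$, define*
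$$F_v=\frac1n\Big(\sum_{t\le n-k}\delta_{v_t}+k\cdot\mathrm{Uniform}(Z)\Big).$$
*If $M$ is a $(c,g)$-approximation of a symmetric normalized benchmark, then for every $v$,*
$$M(v)\ge\mathrm{OPT}(F_v)/c-g-k-|Z|/n .$$

Thus, on every input, the algorithm competes with the Bayesian optimum for a prior fitted to that input. The theorem follows from a lemma that holds for any family of priors.

**Lemma 4.** *Suppose that, with probability at least $1-p$, a draw from $F$ is equivalent to an input that agrees with $v$ in its first $n-k$ requests. Then $M(v)\ge M^-(F)-k-pn$.*

*Proof.* Let $u$ be the common prefix. On the stated event, the draw $w$ satisfies $M^-(w)\le M(u)+k\le M(v)+k$. Otherwise $M^-(w)\le n$. Take expectations. ∎

*Proof of Theorem 3.* Under $F_v$, the expected count of each request exceeds its count in the prefix by $k/|Z|$. By Hoeffding's inequality, the sample contains the prefix as a sub-multiset except with probability $|Z|/n^2$. Symmetry and normalization give $M^-(F_v)\ge\mathrm{OPT}(F_v)/c-g$. Now apply Lemma 4. ∎

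In an *allocation problem* there are $m$ resources with capacities $nb_1,\dots,nb_m$, for fixed $b_i>0$. Each request type has a finite list of options. An option yields a reward in $[0,1]$ and consumes an amount in $[0,1]$ of each resource, and one option is to do nothing. The algorithm sees each request and then picks an option, without exceeding any capacity. Let $\mathrm{OFF}(v)$ be the offline optimal reward.

The *asymptotic resolution* of a sequence of benchmarks is the infimum of the $c$ for which they have $(c,o(n))$-approximations. For $\mathrm{OFF}$, this is the asymptotic competitive ratio.

**Corollary 2.** *In an allocation problem, every $(c,g)$-approximation of a symmetric normalized benchmark is a $(c,\,g+O(n^{2/3}))$-approximation of $\mathrm{OFF}$. Hence the best asymptotic resolution of symmetric normalized benchmarks equals the asymptotic competitive ratio, and $\mathrm{OFF}$ attains it.*

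*Proof.* The benchmark $\mathrm{OFF}$ is symmetric and normalized. By Theorem 3, it remains to show that $\mathrm{OPT}(F_v)\ge\mathrm{OFF}(v)-O(n^{2/3})$.

Consider the rule that answers type $z$ by copying the offline optimum's choice at a uniformly random occurrence of $z$ in $v$. It does nothing on types absent from $v$. Over $n$ draws from the empirical distribution of $v$, its expected reward is $\mathrm{OFF}(v)$, and its expected use of resource $i$ is at most $nb_i$. The distribution $F_v$ is within total variation distance $k/n$ of the empirical distribution. Under $F_v$, each of these expectations therefore changes by at most $k$.

In each round, apply the rule with probability $1-n^{-1/3}$ and otherwise do nothing. By Hoeffding's inequality, a capacity would be exceeded with probability $e^{-\Omega(n^{1/3})}$. Stop if this is about to happen. The resulting algorithm is feasible and earns $\mathrm{OFF}(v)-O(n^{2/3})$ in expectation. ∎

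For example, consider matching requests to $m$ servers of capacity $n/m$. The asymptotic competitive ratio tends to $e/(e-1)$ as $m$ grows (Kalyanasundaram and Pruhs, 2000; Mehta et al., 2007). The asymptotic prior-independent ratio is $1$ (Devanur and Hayes, 2009).

Richer families of priors lead to stronger benchmarks. Consider a finite learning problem with full information. Take as priors all Markov chains of a fixed order $d$, with any deterministic first $d$ requests. Let $B_d(v)$ be $d$ plus the largest reward on rounds $d+1,\dots,n$ of a rule that maps the previous $d$ requests to an action. This is the Markov benchmark of Feder, Merhav, and Gutman (1992).

**Proposition 2.** *For these priors, $B_d$ is symmetric and normalized. Moreover, $B_d(v)-M(v)\le\gamma(M)+o(n)$, uniformly over algorithms $M$ and inputs $v$.*

The proof is in Appendix C.

## 6 Historical Context: Benchmarks and Stochastic Models

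The comparison with the best fixed action goes back to Hannan (1957), and the comparison with the offline optimum became standard after Sleator and Tarjan (1985). Cover (1965) characterized the benchmarks attainable in binary prediction. Koutsoupias and Papadimitriou (2000) restricted the adversary to a family of distributions while retaining the offline benchmark.

Normalization is due to Hartline and Roughgarden (2008). Resolution and the benchmark design program are due to Hartline, Johnsen, and Li (2020), and Proposition 1 adapts their equivalence argument. Hartline, Johnsen, and Shah (2024) compute near-optimal prior-independent online algorithms and compare them with worst-case algorithms for ski rental. The two-agent auction of the 2020 paper is now known to be optimal only among mechanisms that never serve the lower bidder (Anunrojwong, 2026; Hartline, Johnsen, and Li, 2025). Our results do not use it. Grouping inputs by their likelihoods is the classical idea of sufficiency, developed for Markov chains by Diaconis and Freedman (1980).

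Several papers relate adversarial and stochastic learning. Abernethy et al. (2009) express minimax regret through a worst-case stochastic process, whose rounds may depend on each other arbitrarily. Rakhlin, Sridharan, and Tewari (2011) study restricted adversaries and relate the i.i.d. case to batch learning. Bernasconi et al. (2025) adapt i.i.d. algorithms to inputs in *random* order, using resampling and concentration bounds. Theorem 1 concerns *adversarial* order, and shows that control of the order alone accounts for adversarial regret up to a constant.

The closest precedent for Lemma 1 is the converse lemma of Shalev-Shwartz, Shamir, Srebro, and Sridharan (2010). They run a learner on a resample of its own data to show that learnability forces the empirical optimal value to converge. Their resample is small enough to avoid repeats, which costs a polynomial factor in the rate. We borrow this idea and control the repeats instead. The random weights in our proof are those of the Bayesian bootstrap (Rubin, 1981). The comparison between sampling with and without replacement in Lemma 2 is due to Hoeffding (1963). Learning from a random subset of rounds is familiar from label-efficient prediction (Cesa-Bianchi, Lugosi, and Stoltz, 2005).

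## A Missing Proof from Section 3

*Proof of Lemma 3.* Part (a) is an instance of a known comparison with the binomial at the geometric mean (Boland, Singh, and Cukic, 2002). We include the argument.

The probabilities of being new are $1/n,2/n,\dots,1$. Their geometric mean is $\bar p=(n!)^{1/n}/n\ge1/e$. While the probabilities are not all equal, choose two with $p<\bar p<q$ and replace them by $\bar p$ and $pq/\bar p$. The probability that both trials succeed is unchanged. The probability that at least one succeeds falls by $(\bar p-p)(q-\bar p)/\bar p$. So the total number of successes decreases stochastically. After at most $n$ steps it is $\mathrm{Binomial}(n,\bar p)$, which dominates $\mathrm{Binomial}(n,1/e)$.

For part (b), let $\ell=n-j$. The variable $D_j$ is a sum of independent Bernoulli variables, with mean
$$\lambda=\sum_{i=j+1}^n\frac{i-1}{n}=\frac{\ell(n+j-1)}{2n}\ge\frac\ell2 .$$
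For $\ell\ge1$, it follows that
$$\mathbf E\Big[\frac1{1+D_j}\Big]=\int_0^1\mathbf E\big[x^{D_j}\big]\,dx\le\int_0^1e^{-\lambda(1-x)}\,dx\le\min\{1,2/\ell\}.$$
Since $(\ell+1)\min\{1,2/\ell\}\le3$, each such term of the sum is at most $3/n$. The term with $\ell=0$ equals $1/n$. ∎

## B Missing Proof from Section 4

*Proof of Theorem 2 for independent-expert priors.* Let $s_i$ be the total reward of expert $i$ on $u$, and let $a$ be an expert with the largest total. Put $q_a=2/3$ and $q_i=1/3$ for $i\ne a$. Let $\eta=1/12$ and $k=n-|u|$. Let $F$ give expert $i$ the mean $(s_i+kq_i)/n$.

Let $H_i$ be the total of expert $i$ in a draw from $F$. If $C\ge12$, then $|H_i-s_i-kq_i|\le\eta k$ for all $i$, except with probability $2m/n^2$. On this event, $0\le H_i-s_i\le k$. Form an equivalent input that begins with $u$ by placing, independently for each expert $i$, its remaining $H_i-s_i$ unit rewards uniformly among the last $k$ rounds.

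Suppose $j$ rounds remain. Given the totals and the past, the expected next reward of an expert is its average over those $j$ rounds. Except with probability $2me^{-2\eta^2j}$, each such average is within $2\eta=1/6$ of $q_i$, and then $a$ is best. The expected gain over $a$ in the last $k$ rounds is thus at most $m/\eta^2$. The final paragraph of the i.i.d. proof now applies with $m$ in place of $|Z|$. ∎

## C Missing Proof from Section 5

*Proof of Proposition 2.* The probability of an input is a monomial in the transition probabilities. Two inputs are therefore equivalent exactly when they have the same first $d$ requests and the same counts of blocks of length $d+1$. These data determine $B_d$, so it is symmetric. After round $d$, a Bayesian optimal algorithm follows a rule of the kind considered by $B_d$. So $B_d$ is normalized.

View an input as a walk in the de Bruijn graph, whose vertices are $Z^d$ and whose edges are $Z^{d+1}$. Fix $\varepsilon\in(0,1)$, let $k=\lceil\varepsilon n\rceil$, and take $n$ large. Let $u$ be the first $n-k$ requests of $v$. Appending the first $d$ requests to $u$ gives a closed walk with $n-k$ edges. Let $x(f)$ be the number of times it uses edge $f$, and put
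$$w(f)=x(f)+k/|Z|^{d+1}.$$
These weights sum to $n$, and at each vertex the incoming and outgoing weights are equal.

Let $F$ be the chain that starts as $v$ does and chooses outgoing edges in proportion to $w$. Its stationary edge frequencies are $w/n$, and every transition has probability at least $\varepsilon/|Z|^{d+1}$. It therefore mixes geometrically, at a rate depending only on $\varepsilon$, $d$, and $|Z|$. Hence the edge counts $N$ of a draw satisfy $\mathbf E|N(f)-w(f)|=O(\sqrt n)$, uniformly in $v$.

With probability $1-o(1)$, we have $N(f)>x(f)$ for every edge. On this event, delete the edges of $u$ from those of the draw. The remaining multigraph contains every edge, so it is connected. Its degrees are those of a walk from the end of $u$ to the end of the draw, so it has an Euler trail between these vertices. Appending this trail to $u$ gives an input equivalent to the draw. By Lemma 4,
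$$M(v)\ge\mathrm{OPT}(F)-\gamma(M)-k-o(n).$$

Since $w\ge x$ and rewards are nonnegative, the best rule for $v$ earns under $F$ at least its reward on $u$, less $o(n)$. Thus $\mathrm{OPT}(F)\ge B_d(v)-k-o(n)$. We conclude that
$$B_d(v)-M(v)\le\gamma(M)+2\varepsilon n+o(n).$$
As $\varepsilon$ was arbitrary, the proposition follows. ∎
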